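\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\Ao}{\mathring{\mathcal{A}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\kk}{\mathbf{k}}

\title{A Short Proof of Dose-Response Identification with Additive Instrumental Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
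\maketitle

\begin{abstract}
When a continuous treatment shares unmeasured causes with the outcome, covariate adjustment need not recover the average dose-response function. Chen, Zhang and Cui showed that an additive instrumental variable recovers it, and they gave the exact bias of their formula when additivity fails. In this article, we prove their identification theorem in full from one chain of three equalities. The chain contains an arbitrary function of the covariates, and two choices of that function give the weighted-average formula and the bias formula. No auxiliary proposition or integral equation is needed. The first equality also gives a short proof of the mixed bias property of their score. From this we rederive the convergence rate and asymptotic normality of their estimator, after strengthening a sample-splitting condition that we show to be insufficient.
\end{abstract}

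\noindent{\it Keywords:} Additive instrumental variable, Average dose-response function, Continuous treatment, Identification, Mixed bias property.

\section{Introduction}

The effect of a continuous treatment is usually summarized by the average dose-response function (ADRF), the mean outcome if everyone were given the same dose. When all confounders are measured, \citet{kennedy2017} estimate it by smoothing a doubly robust score. \citet{bonvini2022} analyze a broad class of such estimators with sample splitting, in the spirit of \citet{chernozhukov2018} and \citet{kennedy2023}.

With unmeasured confounding, an instrumental variable (IV) can take the place of full adjustment. For a binary treatment and a binary IV, \citet{wang2018} identify the average treatment effect under no-interaction conditions and express the bias of the Wald ratio as a covariance. \citet{cui2021} and \citet{hartwig2023} weaken those conditions. \citet{dong2025} handle non-binary IVs by centering a function of the instrument, and \citet{chen2025} identify mean potential outcomes for categorical treatments by solving a nonparametric IV equation.

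More recently, \citet{chen2026}, henceforth CZC, treat continuous treatments. Their main identification theorem (CZC, Theorem~3.1) has three parts. It represents an observable ratio as a weighted average of potential outcomes, gives its bias as a covariance, and shows that the bias is zero for an additive IV. Their proof transforms the numerator of the ratio by repeated use of Bayes' formula. It then appeals to a separate proposition on the latent weight that appears.

We give a simpler proof of all three parts under the same hypotheses. We subtract an arbitrary function of the covariates from the ratio, and apply Bayes' formula once, to the numerator and denominator together. The latent weight then appears directly in the form in which it is defined, and the separate proposition becomes unnecessary. The ingredients are classical. Bayes' formula and the centered instrument are already in CZC, and viewing an IV ratio as the root of a linear estimating equation is standard in g-estimation \citep{robins1994}. Our contribution is the shorter route through them, which also simplifies the analysis of the estimator.

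The article is organized as follows. Section~\ref{sec:model} recalls the model. Section~\ref{sec:method} states the identification theorem and the identity behind it, compares the proof with earlier ones, and describes the estimator. Section~\ref{sec:asym} gives the asymptotic theory, and Section~\ref{sec:disc} concludes. The complete proof of the identification theorem is Appendix~\ref{app:id}.

\section{The model framework}\label{sec:model}

\subsection{Assumptions and notation}

We observe independent copies $O_1,\ldots,O_n$ of $O=(L,Z,A,Y)$, whose law is $P$. Here $L$ is a vector of covariates, $Z$ is a discrete or continuous IV, $A$ is a real continuous treatment, and $Y$ is a real outcome. The vector $U$ of confounders is not observed. Let $\Ao$ be the interior of the support of $A$, let $Y(a)$ be the potential outcome at dose $a$, and let $\theta(a):=\E[Y(a)]$ be the ADRF. Densities of $A$ are written $p_A$, $p_{A|L}$, and so on. The following assumptions are those of CZC, and are imposed at each $a\in\Ao$.

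\begin{assumption}[Consistency]\label{as:cons}
$Y=Y(A)$.
\end{assumption}
\begin{assumption}[Latent ignorability]\label{as:ign}
$Y(a)\indep(A,Z)\mid U,L$.
\end{assumption}
\begin{assumption}[IV independence]\label{as:ind}
$Z\indep U\mid L$.
\end{assumption}
\begin{assumption}[Continuity and boundedness]\label{as:cont}
Almost surely, $p_{A|Z,L}(\cdot\mid Z,L)$ is continuous at $a$, and its value there is at most a constant $M(a)$.
\end{assumption}
\begin{assumption}[Positivity]\label{as:pos}
Almost surely, $p_{A|L}(a\mid L)$ is at least a constant $\epsilon_1(a)>0$.
\end{assumption}

For a fixed dose $a$, abbreviate
\[
p:=p_{A|Z,U,L}(a\mid Z,U,L),\qquad g:=\E[Y(a)\mid U,L].
\]
Assumptions~\ref{as:cons}--\ref{as:ign} and Bayes' formula give, respectively,
\begin{equation}\label{eq:bayes}
\E[Y\mid A=a,Z,U,L]=g,\qquad
\E[f(Z,U,L)\mid A=a,L]=\frac{\E[f(Z,U,L)\,p\mid L]}{p_{A|L}(a\mid L)}.
\end{equation}

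\begin{remark}[Conventions]
Since $\{A=a\}$ is a null event, a statement at a single dose refers to particular versions of the conditional laws \citep[see][]{gill2001}. We use the customary versions~\eqref{eq:bayes}, as CZC do in the first display of their proof. Like them, we take the expectations that appear in a statement to exist. Identities between conditional expectations hold almost surely.
\end{remark}

\subsection{Weighting functions and additive instruments}

For a bounded measurable function $\pi$, put $Z_\pi:=\pi(Z,L)$ and
\[
\kappa^o(a,L):=\E[Z_\pi\mid A=a,L]-\E[Z_\pi\mid L].
\]
The function $\pi$ is fixed throughout, so we omit it from most subscripts.

\begin{definition}[Regular weighting function]
We call $\pi$ a regular weighting function (RWF) for $A=a$ if $|\kappa^o(a,L)|$ is almost surely at least a positive constant. It is a uniform RWF (URWF) for $\N\subseteq\Ao$ if one constant serves for all $a\in\N$.
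\end{definition}

\begin{definition}[Additive IV]
We call $Z$ an additive IV (AIV) for $A=a$ if $p=b_a(U,L)+c_a(Z,L)$ for some functions $b_a$ and $c_a$.
\end{definition}

The latent weight of CZC compares the strength of the instrument given $(U,L)$ with its strength given $L$:
\begin{equation}\label{eq:omega}
\omega:=\frac{\Cov\{p,Z_\pi\mid U,L\}}{\Cov\{p,Z_\pi\mid L\}}.
\end{equation}

\section{Methodology}\label{sec:method}

\subsection{Identification}

The observable ratio is
\[
\mu^o(a,L):=\frac{\E[YZ_\pi\mid A=a,L]-\E[Y\mid A=a,L]\,\E[Z_\pi\mid L]}{\E[Z_\pi\mid A=a,L]-\E[Z_\pi\mid L]}.
\]

\begin{theorem}[Identification; CZC, Theorem~3.1]\label{thm:id}
Let Assumptions~\ref{as:cons}--\ref{as:pos} hold, let $a\in\Ao$, and let $\pi$ be an RWF for $A=a$. Then
\begin{align}
\E[\mu^o(a,L)]&=\E\big[\E\{Y(a)\mid U,L\}\,\omega\big],\label{eq:avg}\\
\E[\mu^o(a,L)]-\E[Y(a)]&=\E\big[\Cov\{\E[Y(a)\mid U,L],\,\omega\mid L\}\big].\label{eq:bias}
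\end{align}
If in addition $Z$ is an AIV for $A=a$, then $\theta(a)=\E[\mu^o(a,L)]$.
\end{theorem}

The theorem comes from a single identity. For every function $t=t(L)$,
\begin{equation}\label{eq:key}
\mu^o(a,L)-t=\E[(g-t)\,\omega\mid L].
\end{equation}
The choice $t=0$ gives~\eqref{eq:avg}, and the choice $t=\E[g\mid L]$ gives~\eqref{eq:bias}. For an AIV, $\omega$ does not involve $U$, so the covariance is zero.

\begin{remark}[What the proof uses]
The proof of~\eqref{eq:key} does not use Assumption~\ref{as:cont}, and it needs $p_{A|L}(a\mid L)$ and $\kappa^o(a,L)$ only to be nonzero. The density $p$ may be taken with respect to any dominating measure. Counting measure gives the identification formula in Theorem~2.2 of \citet{chen2025}.
\end{remark}

\subsection{Comparison with existing proofs}

The proof in CZC consists of their Appendix~H.1 and the parts of their Proposition~2.7 that it invokes, about forty displayed equalities in all. It passes through the law of $Z$ given $(A=a,U,L)$ and reaches $\omega$ in a second form, involving a density ratio. Separate calculations show that $\E[\omega\mid L]=1$, to obtain~\eqref{eq:bias} from~\eqref{eq:avg}, and that $\omega=1$ for an AIV. Our proof uses none of these four steps. Keeping the ratio intact removes the first two, and centering $g$ through $t$ removes the third. In place of the fourth, it is enough to observe that $\omega$ is a function of $L$.

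A second route sets up a nonparametric IV equation, exhibits a solution, and proves its uniqueness and closed form (CZC, Propositions~C.1--C.2; \citealp[Theorems~2.1--2.2]{chen2025}). It proves the AIV conclusion but not~\eqref{eq:avg} or~\eqref{eq:bias}. \citet{chen2025} also mention a continuous-treatment analogue in their supplement, which we have not examined. The results of \citet{wang2018} and \citet{dong2025} are close in spirit, but concern contrasts for a binary treatment.

\subsection{The score and its mixed bias}

Let $\rho^o(L):=\E[Z_\pi\mid L]$, $\eta^o(a,L):=\E[Y\mid A=a,L]$ and $\delta^o(a,L):=p_A(a)/p_{A|L}(a\mid L)$, and collect the nuisance functions in $\alpha^o:=(\mu^o,\rho^o,\kappa^o,\eta^o,\delta^o)$. For working functions $\alpha=(\mu,\rho,\kappa,\eta,\delta)$ and a law $Q$ of $O$, the score of CZC is
\begin{align*}
\varphi(O;\alpha,Q)&:=\frac{\delta(A,L)}{\kappa(A,L)}\{Z_\pi-\rho(L)\}\{Y-\mu(A,L)\}+\int\psi_\alpha(A,o)\,\mathrm{d}Q(o),\\
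\psi_\alpha(s,o)&:=\mu(s,l)-\{\pi(z,l)-\rho(l)\}\frac{\eta(s,l)-\mu(s,l)}{\kappa(s,l)}.
\end{align*}
Write $\Delta\mu:=\mu-\mu^o$, and likewise for the other components. A third choice of $t$, the working function $\mu(a,L)$, leads to the following form of CZC's Lemma~F.3.

\begin{lemma}[Mixed bias property]\label{lem:mixed}
Let Assumption~\ref{as:pos} hold and let $\pi$ be an RWF for $A=a$. Let $\alpha$ be bounded, with $\kappa(a,\cdot)$ bounded away from zero. With all functions evaluated at $(a,L)$,
\[
\E[\varphi(O;\alpha,P)\mid A=a]-\E[\mu^o]
=\E\left[\frac{\Delta\mu\,\Delta\kappa+\Delta\rho\,\Delta\eta}{\kappa}
-\frac{\Delta\delta\,\{\kappa^o\Delta\mu+(\eta^o-\mu)\Delta\rho\}}{\delta^o\kappa}\right].
\]
\end{lemma}

Every term contains a product of two errors, as in \citet{rotnitzky2021}. Taking $\alpha=\alpha^o$ and using Theorem~\ref{thm:id} shows that $\E[\varphi(O;\alpha^o,P)\mid A=a]=\theta(a)$ for an AIV.

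\subsection{Cross-fitting and local linear regression}

CZC estimate $\theta(a)$ as follows. Independently of the data, divide the indices into a fixed number of folds $I_1,\ldots,I_J$, and divide the complement of each $I_j$ into two parts. Fit $\hat\alpha_j$ on the first part, and let $\hat P_j$ be the empirical law of the second. We write $m$ for the smallest size of these second parts. For $i\in I_j$, set $\hat\varphi_i:=\varphi(O_i;\hat\alpha_j,\hat P_j)$.

Given a kernel $K$ and a bandwidth $h$, put $K_h(u):=K(u/h)/h$, $x(s):=(1,(s-a)/h)^\top$ and $\kk(s):=K_h(s-a)x(s)$. The local linear fit of the scores at $a$ is
\begin{equation}\label{eq:est}
\hat\theta(a):=(1,0)\,D_n^{-1}\,\frac1n\sum_{i=1}^n\kk(A_i)\hat\varphi_i,
\qquad D_n:=\frac1n\sum_{i=1}^n\kk(A_i)x(A_i)^\top.
\end{equation}

\section{Asymptotic theory}\label{sec:asym}

For a scalar or vector function $f$ of the dose and covariates, let $\|f\|_s^2:=\int\sup_{|u-s|<h}|f(u,l)|^2\,\mathrm{d}P_L(l)$, where $P_L$ is the law of $L$.

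\begin{assumption}\label{as:reg}
The dose $a$ lies in an open interval $\N\subseteq\Ao$, and:
\begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
\item $Y$ takes values in a bounded set.
\item $h\to0$ and $nh\to\infty$.
\item $K$ is a continuous symmetric probability density with support $[-1,1]$.
\item $\theta$ has two continuous derivatives on $\N$.
\item For doses in $\N$, the functions $\hat\alpha_j$ and $1/\hat\kappa_j$ are almost surely bounded by a constant that does not depend on $n$ or $j$.
\item For each $j$, $\E\|\hat\alpha_j-\alpha^o\|_s^2\to0$ at every $s\in\N$, and the errors of $\hat\alpha_j$ satisfy
\[
r_j:=\|\Delta\mu\|_a(\|\Delta\kappa\|_a+\|\Delta\delta\|_a)+\|\Delta\rho\|_a(\|\Delta\eta\|_a+\|\Delta\delta\|_a)=o_p(c(n))
\]
for some sequence $c(n)$.
\item The bound $M(s)$ in Assumption~\ref{as:cont} can be taken constant for $s$ near $a$.
\end{enumerate}
\end{assumption}

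Conditions (a)--(f) come from CZC's Assumption~5.1. Their proofs also use three conditions without listing them: condition (g), that the kernel window lies in $\N$, and, for normality, that $V(s):=\Var[\varphi(O;\alpha^o,P)\mid A=s]$ is continuous at $a$.

\begin{theorem}[Convergence rate and asymptotic normality]\label{thm:asym}
Let Assumptions~\ref{as:cons}--\ref{as:pos} and~\ref{as:reg} hold. Let $\pi$ be a URWF for $\N$, and let $Z$ be an AIV at every dose in $\N$. Put $\xi_i:=\varphi(O_i;\alpha^o,P)-\theta(A_i)$. Then
\begin{equation}\label{eq:exp}
\begin{split}
\hat\theta(a)-\theta(a)={}&B_n+\frac{1}{np_A(a)}\sum_{i=1}^nK_h(A_i-a)\xi_i\\
&+o_p\{(nh)^{-1/2}\}+o_p(c(n))+O_p(m^{-1/2}),
\end{split}
\end{equation}
where the smoothing bias $B_n$ depends only on $A_1,\ldots,A_n$ and equals $\frac12h^2\theta''(a)\int u^2K(u)\,\mathrm{d}u+o_p(h^2)$. In particular:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
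\item If $nh=O(m)$, then $\hat\theta(a)-\theta(a)=O_p\{(nh)^{-1/2}+h^2\}+o_p(c(n))$.
\item If $nh=o(m)$, $c(n)=O\{(nh)^{-1/2}\}$, and $V$ is continuous at $a$, then
\[
\sqrt{nh}\,\{\hat\theta(a)-\theta(a)-B_n\}\overset{d}{\to}N\left(0,\frac{V(a)}{p_A(a)}\int K(u)^2\,\mathrm{d}u\right).
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) correspond to Theorems~5.1 and~5.2 of CZC. Both conditions on $m$ hold when $m$ is proportional to $n$. In that case the last term of~\eqref{eq:exp} is $O_p(n^{-1/2})$, as in \citet{bonvini2022}. CZC ask only that $m\to\infty$, and the next example shows that this is not enough. Their second-moment calculation drops the cross terms within a fold, although all scores in that fold share the error of $\hat P_j$.

\begin{example}[The term $m^{-1/2}$ cannot be removed]
Let $U$ be constant, and let $L$ and $Z$ be independent and uniform on $\{-1,1\}$. Give $A$ the conditional density $1+Z(s-1/2)$ for $s\in[0,1]$, and let $Y(s)=L$. Then $Z$ is an AIV and $\theta=0$. For $\pi(Z,L)=Z$,
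\[
\rho^o=0,\qquad\delta^o=1,\qquad\kappa^o(s,L)=s-1/2,\qquad\mu^o=\eta^o=L,
\]
so $\pi$ is a URWF for $\N=(3/4,1)$. Take two balanced folds, $\hat\alpha_j=\alpha^o$, $h=n^{-1/5}$ and $c(n)=n^{-2/5}$, and build each $\hat P_j$ from $m=\lceil\log n\rceil$ observations. The hypotheses of both theorems of CZC hold, and they would give $\hat\theta(a)=O_p(n^{-2/5})$ for $a\in\N$.

However, every score in fold $j$ equals the mean $\bar L_j$ of $L$ under $\hat P_j$. By the kernel limit~\eqref{eq:lln}, applied to each fold, the total weight of a fold in~\eqref{eq:est} tends to $1/2$ in probability. The means $\bar L_1$ and $\bar L_2$ use disjoint observations, so $\sqrt m\,\hat\theta(a)\overset{d}{\to}N(0,1/2)$. The error therefore has order $(\log n)^{-1/2}$.
\end{example}

\section{Discussion}\label{sec:disc}

We have proved the identification theorem of CZC by subtracting a function $t(L)$ from the observable ratio before changing measure. Taking $t$ to be zero gives the weighted average. Taking it to be the conditional ADRF gives the bias formula and identification, and taking it to be a working model gives the mixed bias of the score. We have not revisited the results of CZC on finite covers, efficient influence functions, empirical risk minimization or testing. It would be useful to learn whether the same argument, applied one period at a time, shortens the longitudinal identification results of \citet{chen2025}.

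\appendix
\section*{Appendix}

Appendix~\ref{app:thms} proves the two theorems, and Appendix~\ref{app:lem} proves the lemma. The proof of Theorem~\ref{thm:id} relies on no other result.

\section{Proof of theorems}\label{app:thms}

\subsection{Proof of Theorem~\ref{thm:id}}\label{app:id}

Put $R:=Z_\pi-\E[Z_\pi\mid L]$. Assumption~\ref{as:ind} gives $\E[R\mid U,L]=\E[R\mid L]=0$, so definition~\eqref{eq:omega} reads $\omega=\E[Rp\mid U,L]/\E[Rp\mid L]$. For any $t=t(L)$,
\begin{equation}\label{eq:chain}
\mu^o(a,L)-t
=\frac{\E[(Y-t)R\mid A=a,L]}{\E[R\mid A=a,L]}
=\frac{\E[(g-t)Rp\mid L]}{\E[Rp\mid L]}
=\E[(g-t)\,\omega\mid L].
\end{equation}
The first equality is the definition of $\mu^o$, whose denominator is $\kappa^o(a,L)\neq0$. The second is~\eqref{eq:bayes}, with the common factor $p_{A|L}(a\mid L)>0$ cancelled. The third conditions the numerator on $(U,L)$, of which $g-t$ is a function.

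Taking $t=0$ and averaging over $L$ gives~\eqref{eq:avg}. Taking $t=\E[g\mid L]=\E[Y(a)\mid L]$ makes the right side $\Cov\{g,\omega\mid L\}$, and averaging gives~\eqref{eq:bias}. For an AIV, $b_a(U,L)$ is constant given $(U,L)$, so the numerator of~\eqref{eq:omega} is $\Cov\{c_a(Z,L),Z_\pi\mid U,L\}$. By Assumption~\ref{as:ind} this is a function of $L$ alone. Hence so is $\omega$, and $\Cov\{g,\omega\mid L\}=0$. \qed

\subsection{Proof of Theorem~\ref{thm:asym}}

We use the standard decomposition for regression on estimated scores \citep{kennedy2023,bonvini2022}, as CZC do, together with the usual local linear calculations \citep{fan1996}. Below, $n$ is large, $s$ ranges over the window $|s-a|<h$, and $C$ denotes constants that do not depend on $n$ or $s$.

By (g) and dominated convergence, $p_A$ is continuous at $a$, and $p_A(a)>0$ by Assumption~\ref{as:pos}. Hence $\E|\kk(A)|\le C$ and $\E|\kk(A)|^2\le C/h$. For every continuous $f$, Chebyshev's inequality gives
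\begin{equation}\label{eq:lln}
\frac1n\sum_{i=1}^nK_h(A_i-a)f\Big(\frac{A_i-a}{h}\Big)\overset{p}{\to}p_A(a)\int K(u)f(u)\,\mathrm{d}u.
\end{equation}
Thus $D_n\overset{p}{\to}p_A(a)\,\mathrm{diag}\{1,\int u^2K(u)\,\mathrm{d}u\}$, and $(1,0)D_n^{-1}\overset{p}{\to}(1/p_A(a),0)$.

The functions $\alpha^o$ and $1/\kappa^o$ are bounded on the window. For $\delta^o$, this holds because (e) and (f) make $\delta^o(s,\cdot)$ an $L_2(P_L)$ limit of uniformly bounded functions. For the others, it follows from (a) and the URWF property. By (g), the density $1/\delta^o(s,\cdot)$ of $L$ given $A=s$, relative to $P_L$, is also bounded.

For $i\in I_j$, write $\hat\varphi_i=\theta(A_i)+\xi_i+d_j(O_i)+T_j(A_i)$, where
\[
d_j(O):=\varphi(O;\hat\alpha_j,P)-\varphi(O;\alpha^o,P),\qquad
T_j(s):=\int\psi_{\hat\alpha_j}(s,o)\,\mathrm{d}(\hat P_j-P)(o).
\]
We substitute the four terms into~\eqref{eq:est} in turn.

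\paragraph{Smoothing bias.}
Define $B_n$ so that $\theta(A_i)$ contributes $\theta(a)+B_n$. The fit reproduces linear functions, and
\[
\theta(s)=\theta(a)+\theta'(a)(s-a)+\tfrac12\theta''(a)(s-a)^2+o(h^2)
\]
uniformly on the window. The stated form of $B_n$ follows from~\eqref{eq:lln}.

\paragraph{Leading term.}
By Theorem~\ref{thm:id} and Lemma~\ref{lem:mixed}, $\E[\xi_i\mid A_i=s]=0$. Since $\xi_i$ is bounded on the window, $n^{-1}\sum_i\kk(A_i)\xi_i=O_p\{(nh)^{-1/2}\}$. Replacing $(1,0)D_n^{-1}$ by its limit gives the sum in~\eqref{eq:exp}, with error $o_p\{(nh)^{-1/2}\}$.

\paragraph{Nuisance error.}
Condition on the observations used to fit $\hat\alpha_j$. Then
\[
\big|\E[d_j(O)\mid A=s]\big|\le Cr_j,\qquad
\E[d_j(O)^2\mid A=s]\le C\|\hat\alpha_j-\alpha^o\|_a^2.
\]
The first bound follows from Lemma~\ref{lem:mixed} and the Cauchy--Schwarz inequality. The second holds because $\psi_\alpha$ and the first term of $\varphi$ are Lipschitz in the nuisance values when these values and $1/\kappa$ are bounded. Both use the bound on $1/\delta^o$. The observations in $I_j$ remain independent, so $n^{-1}\sum_{i\in I_j}\kk(A_i)d_j(O_i)$ has conditional mean of norm at most $Cr_j$ and conditional variance at most $C\|\hat\alpha_j-\alpha^o\|_a^2/(nh)$. By (f), it is $o_p(c(n))+o_p\{(nh)^{-1/2}\}$.

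\paragraph{Error of the empirical law.}
Given $O_i$ and $\hat\alpha_j$, the variable $T_j(A_i)$ is a centered average of at least $m$ independent bounded variables. Hence $\E|\kk(A_i)T_j(A_i)|\le Cm^{-1/2}$. By the triangle and Markov inequalities, these terms contribute $O_p(m^{-1/2})$.

\medskip
This proves~\eqref{eq:exp} and (i). For (ii), the variables $\sqrt{h/n}\,K_h(A_i-a)\xi_i$ are independent, centered, and bounded by $C/\sqrt{nh}\to0$. Their variances sum to
\[
\int K(u)^2V(a+hu)p_A(a+hu)\,\mathrm{d}u\to V(a)p_A(a)\int K(u)^2\,\mathrm{d}u.
\]
The Lindeberg central limit theorem and~\eqref{eq:exp} give the result. \qed

\section{Proof of Lemma~\ref{lem:mixed}}\label{app:lem}

The first equality in~\eqref{eq:chain} uses only the definition of $\mu^o$. With $t=\mu(a,L)$, it reads $\E[(Y-\mu)R\mid A=a,L]=-\kappa^o\Delta\mu$. Since $Z_\pi-\rho=R-\Delta\rho$,
\[
F:=\E[(Z_\pi-\rho)(Y-\mu)\mid A=a,L]=-\kappa^o\Delta\mu-(\eta^o-\mu)\Delta\rho.
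\]
The law of $L$ given $A=a$ has density $1/\delta^o$ relative to $P_L$, and $\E[Z_\pi-\rho\mid L]=-\Delta\rho$. Therefore
\[
\E[\varphi(O;\alpha,P)\mid A=a]-\E[\mu^o]
=\E\left[\frac1\kappa\left\{\Big(1+\frac{\Delta\delta}{\delta^o}\Big)F+\kappa\,\Delta\mu+(\eta-\mu)\Delta\rho\right\}\right].
\]
The lemma follows because $F+\kappa\,\Delta\mu+(\eta-\mu)\Delta\rho=\Delta\mu\,\Delta\kappa+\Delta\rho\,\Delta\eta$. \qed

\end{document}
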